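\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\p}{\partial}
\newtheorem{result}{Result}

\begin{document}

\title{Hidden Symmetries of Arbitrary Rank in Scalar Field Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Eisenhart lift describes a scalar field in a flat FLRW universe by null geodesics, and its hidden symmetries by conformal Killing tensors. The potentials which admit such a tensor have been classified up to rank two, with partial results at rank three. We integrate the conformal Killing equations for every rank: a hidden symmetry exists if and only if certain contour integrals of hypergeometric type are constant. For each $n\geq3$ we obtain potentials, elementary in parametric form, whose lowest hidden symmetry has rank exactly $n$. We also prove that there is no hidden symmetry of any rank if slow-roll inflation ends in oscillations of the field, as it does in the Starobinsky, chaotic and natural inflation models.
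\end{abstract}

\maketitle

\section{Introduction}

A homogeneous scalar field in a flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe is the simplest setting for inflation. Its equations of motion are known to be solvable by quadratures only for special potentials, the best known being the exponential potential of power-law inflation \cite{LM}. Chiba and Houri \cite{CH1} explained this solvability by the Eisenhart lift \cite{Eisenhart,Finn}. They showed that the lifted field space has a nontrivial conformal Killing vector when
\begin{equation}
V(\phi)=V_0\left(c_1e^{\alpha\phi}+c_2e^{-\alpha\phi}\right)^{-2+\sqrt6/\alpha}.
\label{CH}
\end{equation}
They later solved the equations of motion \cite{CH2}, proved that Eq.~(\ref{CH}) is the most general potential for vectors independent of the Eisenhart coordinate, and raised the question of higher rank \cite{CH3}.

The strongest results on higher rank that we know of are those of Sokolov and Sorin \cite{SS}, who studied constants of motion polynomial in the momenta. They classified the linear and quadratic cases, recovering potentials of Ref.~\cite{FSS}. In the cubic case (see also \cite{KR}) they derived a nonlinear third-order equation for $V$. They solved it when one of the two leading coefficients of the constant of motion vanishes, and left the general case open. They also noted that the Starobinsky potential has no such constant of degree three or less. For a massive field, differential Galois theory proves non-integrability when the spatial curvature or the energy is nonzero \cite{MPSS}, but the particular solution used there degenerates in a flat universe at zero energy.

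In this paper we treat all ranks at once, and we allow dependence on the Eisenhart coordinate. The main observation is that a power (or the exponential) of the constant of motion is an integrating factor of the equation of motion. Its contour integrals in the complex momentum plane are therefore constant, and we show that this condition is also sufficient. The result is a description of all potentials with a hidden symmetry by equations that contain no derivatives. It includes Eq.~(\ref{CH}) as the case of rank one, and it covers the cubic case left open in \cite{SS}. We then show that arbitrarily high ranks really occur, and that the standard slow-roll models have no hidden symmetry of any rank.\footnote{Several ingredients have a history. The use of scaling eigenvectors appears in \cite{KR,SS}. Integrating factors of the form $\prod_i(y-y_i(x))^{h_i}$, and the use of definite integrals to fix the $y_i$, go back to work of Korkin and Ermakov on first-order equations \cite{Korkin,Ermakov}. The sufficiency proof is an elementary version of the nondegeneracy of twisted periods \cite{AK}. For two-dimensional metrics that are not required to be of cosmological form, constants of motion of high degree were constructed in \cite{Kiyohara,PT}.}

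In Sec.~\ref{sec2} we recall the lift and put the conformal Killing tensors in a normal form. Sec.~\ref{sec3} contains the classification, the explicit potentials and their solutions, and the non-existence result. We summarize in Sec.~\ref{sec4}. The proofs are given in Appendices \ref{appA}--\ref{appD}.

We set $8\pi G=c=1$. The potential is assumed to be nonconstant and real analytic on an open interval ${\cal I}$, and $\mathbb N=\{1,2,\dots\}$.

\section{Eisenhart Lift and Conformal Killing Tensors}
\label{sec2}

We first write the lifted system in null coordinates, and then define its hidden symmetries.

\subsection{Field Space and Null Coordinates}

Where $V\neq0$, the lifted field space has coordinates $(a,\phi,\chi)$ and metric $G_{AB}={\rm diag}(-6a,\,a^3,\,1/(2a^3V))$ \cite{CH1}. Cosmological solutions are the geodesics with $p_\chi=1$ and
\begin{equation}
H=\frac12\left(-\frac{p_a^2}{6a}+\frac{p_\phi^2}{a^3}+2a^3Vp_\chi^2\right)=0 .
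\end{equation}
We introduce
\begin{equation}
q=\sqrt6\,\phi,\qquad u=3\ln a+\frac q2,\qquad v=3\ln a-\frac q2,\qquad U(q)=\frac13e^{-q}V,\qquad g=\frac{V'}{V},
\end{equation}
where a prime denotes $d/dq$. Note that $U+U'=gU$. The Hamiltonian becomes $H=-3a^{-3}(p_up_v-e^{2u}Up_\chi^2)$. In terms of the Hubble parameter $h=\dot a/a$, the momenta are $p_u=-a^3(h-\dot\phi/\sqrt6)$ and $p_v=-a^3(h+\dot\phi/\sqrt6)$.

We solve the constraint by
\begin{equation}
p_u=e^uw,\qquad p_v=e^uU/w,\qquad p_\chi=1,
\label{w}
\end{equation}
and use $(u,q,w,\chi)$ as coordinates on the constraint surface. Hamilton's equations then read $d/dt=-3a^{-3}e^uw^{-1}X$, where
\begin{equation}
X=U\p_u+Y-2e^uUw\,\p_\chi,\qquad Y=(U-w^2)\p_q+(U+U')w\,\p_w .
\label{X}
\end{equation}
In particular, the ratio $\zeta=p_u/p_v=w^2/U$ obeys
\begin{equation}
\frac{d\ln\zeta}{dq}=1+g\,\frac{1+\zeta}{1-\zeta}.
\label{abel}
\end{equation}

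\subsection{Conformal Killing Tensors}

A conformal Killing tensor (CKT) of rank $n$ is a symmetric tensor such that $K=K^{A_1\cdots A_n}p_{A_1}\cdots p_{A_n}$ is conserved along null geodesics. We identify two CKTs if they differ by a multiple of $H$. By Eq.~(\ref{w}), a CKT of rank $n$ is the same thing as a Laurent polynomial $K=\sum_{|k|\leq n}K_k(u,q,\chi)w^k$ with $XK=0$. We allow complex coefficients, since the real and imaginary parts are conserved separately.

For every potential there are two conformal Killing vectors \cite{CH1}. They give the constants $p_\chi$ and
\begin{equation}
D=p_u+p_v+\chi p_\chi=e^u(w+U/w)+\chi .
\end{equation}
By a {\it hidden symmetry} we mean a CKT, defined on some open set, which is not a polynomial in $p_\chi$ and $D$. It is enough to look for hidden symmetries of two special forms.

\begin{result}
\label{R1}
A hidden symmetry exists if and only if, possibly after the reflection $\phi\to-\phi$, there is a constant of motion of one of the types
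\begin{equation}
{\rm (P)}\quad I=e^{\kappa u}F(q,w),\quad\kappa\in\mathbb C\setminus\{0\},\qquad\qquad{\rm (L)}\quad I=u+F(q,w),
\end{equation}
where $F=f_nw^n+f_{n-2}w^{n-2}+\dots+f_{-m}w^{-m}$ with $n\geq1$ and $n\geq|m|$. In type {\rm (L)}, $n$ and $m$ are even and $m\geq0$. The extreme coefficients satisfy
\begin{equation}
f_n={\rm const}\neq0,\qquad f_{-m}=C_0U^me^{(m-\kappa)q},\quad C_0\neq0 .
\label{ext}
\end{equation}
In type {\rm (L)} one puts $\kappa=0$ here, and if $m=0$ the second condition is replaced by $f_0={\rm const}-q$. If the original hidden symmetry is independent of $\chi$, then $n$ can be taken to be at most its rank.
\end{result}

The proof is given in Appendix \ref{appA}. There we also show that $F$ extends analytically to all of ${\cal I}$, so nothing is lost by working on a small interval of $q$. The three quantities $I$, $p_\chi$ and $H$ are independent and in involution on the constraint surface. Hence any hidden symmetry makes the system Liouville integrable there.

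\section{Integrable Cosmology: Tensors of Arbitrary Rank}
\label{sec3}

We now determine the potentials for which $I$ exists.

\subsection{Classification of the Potentials}
\label{sec3A}

We define
\begin{equation}
\Theta=F^s,\quad s=-1/\kappa\quad\text{in type (P)},\qquad\qquad\Theta=e^{-F}\quad\text{in type (L)}.
\end{equation}
In both types, $XI=0$ is equivalent to $Y\Theta=U\Theta$. Consider the one-form
\begin{equation}
\omega=\left(1-\frac U{w^2}\right)dw+\frac{U+U'}{w}\,dq ,
\end{equation}
which satisfies $\omega(Y)=0$. For any function $f(q,w)$, direct differentiation gives
\begin{equation}
d(f\omega)=-\frac{Yf-Uf}{w^2}\,dq\wedge dw .
\label{key}
\end{equation}
Thus $I$ is conserved exactly when $\Theta\omega$ is closed. This leads us to the periods
\begin{equation}
\Pi_\Gamma(q)=\int_\Gamma\Theta(q,w)\left(1-\frac{U(q)}{w^2}\right)dw ,
\label{period}
\end{equation}
where $\Gamma$ is a contour in the complex $w$ plane which is deformed continuously with $q$.

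In type (P) we normalize $f_n=1$ and factorize
\begin{equation}
F=w^{-m}\prod_{i=1}^r\left(w^2-U\zeta_i\right)^{m_i},\qquad\sum_{i=1}^r m_i=N\equiv\frac{n+m}2 .
\label{factor}
\end{equation}
We work on an interval where $V\neq0$ and the $\zeta_i(q)$ are analytic, distinct and nonzero. Contours avoid $w=0$ and, in type (P), the zeros of $F$, except possibly at their ends. We call $\Gamma$ {\it admissible} if it is closed and $\Theta$ returns to its initial value along it, or if each of its two ends is of the following kind.
\begin{itemize}
\item Type (P): a zero of $F$ with $sm_i\in\mathbb N$, the point $w=\infty$ if $-sn\in\mathbb N$, or the point $w=0$ if $-sm\in\mathbb N$.
\item Type (L): the point $w=\infty$, or $w=0$ if $m>0$, approached in a direction in which $e^{-F}$ decays exponentially.
\end{itemize}
In type (P), open contours occur only for rational $\kappa$. The integrals converge, except for logarithmic divergences at $w=\infty$ if $\kappa=n$ and at $w=0$ if $\kappa=m$. In these two cases we stop the contour at $w=1/\delta$ or at $w=\delta\,e^qU$ respectively, subtract the constant multiple of $\ln\delta$, and let $\delta\to0$.

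\begin{result}
\label{R2}
Let $F$ be as in Result \ref{R1}, with the extreme coefficients (\ref{ext}). Then $I$ is a constant of motion if and only if
\begin{equation}
\Pi_\Gamma(q)={\rm const}\qquad\text{for every admissible contour }\Gamma .
\label{main}
\end{equation}
Locally it suffices to impose this on $r$ suitable contours in type {\rm (P)}, and on $(n+m)/2$ contours in type {\rm (L)}. Consequently, up to $\phi\to-\phi$, the potentials with a hidden symmetry are exactly those which solve Eqs.~(\ref{ext}) and (\ref{main}) for some $F$.
\end{result}

This classification is our central result, and it is proved in Appendix \ref{appB}. It requires no genericity of $\kappa$, and multiple zeros of $F$ are allowed.

Let us write it out for type (P) with $\kappa\neq n,m$. We put
\begin{equation}
\mu=1-\frac n\kappa,\qquad\nu=1-\frac m\kappa,\qquad Z=\prod_{i=1}^r\zeta_i^{m_i},\qquad
P_\Gamma=\int_\Gamma\zeta^{-\nu/2-1}(\zeta-1)\prod_{i=1}^r(\zeta-\zeta_i)^{-m_i/\kappa}\,d\zeta .
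\end{equation}
The $P_\Gamma(\zeta_1,\dots,\zeta_r)$ are Euler integrals of Lauricella's type $F_D$. The substitution $w=\sqrt{U\zeta}$ gives $\Pi_\Gamma=\frac12U^{\mu/2}P_\Gamma$, so Eqs.~(\ref{ext}) and (\ref{main}) become
\begin{equation}
Z={\rm const}\times U^{(m-n)/2}e^{(m-\kappa)q},\qquad U^{\mu/2}P_{\Gamma_j}=C_j\quad(j=1,\dots,r).
\label{finite}
\end{equation}
These are $r+1$ equations for $V,\zeta_1,\dots,\zeta_r$ as functions of $q$. If $C_1\neq0$, they are equivalent to the parametric form
\begin{equation}
P_{\Gamma_1}:\dots:P_{\Gamma_r}=C_1:\dots:C_r,\qquad
Ve^{-\sqrt6\phi}\propto P_{\Gamma_1}^{-2/\mu},\qquad
Ve^{\sqrt6\phi}\propto\left(Z^{1/\kappa}P_{\Gamma_1}\right)^{-2/\nu}.
\label{param}
\end{equation}
The ratios select a curve in the space of the $\zeta_i$, and the last two relations give $\phi$ and $V$ along it.

Solutions exist for every choice of $n$, $m$, $m_i$ and $\kappa$. As shown at the end of Appendix \ref{appB}, the $q$-derivative of Eq.~(\ref{finite}) is equivalent to
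\begin{equation}
\frac{\zeta_i'}{\zeta_i}=1+g\,\frac{1+\zeta_i}{1-\zeta_i},\qquad g=-\frac\kappa\Delta,\qquad
\Delta=\frac{n-m}2+\sum_{i=1}^rm_i\frac{1+\zeta_i}{1-\zeta_i},
\label{ode}
\end{equation}
at every point where $\zeta_i\neq1$ and $\Delta\neq0$. Since this fixes $V'$ and $\zeta_i'$ uniquely, the Jacobian of Eq.~(\ref{finite}) with respect to $(V,\zeta_i)$ is nonzero there. Exactly one local solution therefore passes through each such point. The potential is real if $\kappa$ is real and the initial data are invariant under complex conjugation.

For $m=n$ and simple zeros we obtain solutions which depend on $\kappa$ and on $n+1$ constants. The case $n=m=3$ is the one left open in \cite{SS}. In that case the $P_\Gamma$ are Appell functions.

\subsection{Elementary Potentials with an Irreducible Tensor of Rank $n$}
\label{sec3B}

For $r=0$, Eq.~(\ref{ext}) gives a single exponential potential. The next case is $r=1$, for which $P_\Gamma\propto\zeta_1^{\mu/2-1}(\mu+\nu\zeta_1)$. Writing $\zeta_1=\mu\sigma/[\nu(1-\sigma)]$, we obtain from Eq.~(\ref{param})
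\begin{equation}
V=V_0\,\sigma^{\frac{\kappa}{\kappa-n}}(1-\sigma)^{\frac{\kappa}{\kappa-m}},\qquad
\sqrt6\,\phi=-\frac n{\kappa-n}\ln\sigma+\frac m{\kappa-m}\ln(1-\sigma)+{\rm const},
\label{Vn}
\end{equation}
with the constant of motion
\begin{equation}
I=e^{(\kappa-n)u}\,p_u^{\,n-N}\left(p_u-\frac{\kappa-n}{\kappa-m}\,\frac\sigma{1-\sigma}\,p_v\right)^N .
\label{In}
\end{equation}
This can be checked without the periods. Differentiating Eq.~(\ref{Vn}) gives
\begin{equation}
g=-\frac{\kappa(1-\zeta_1)}{n+m\zeta_1},\qquad\frac{\zeta_1'}{\zeta_1}=1-\frac{\kappa(1+\zeta_1)}{n+m\zeta_1}=-\frac{\kappa-n}{(1-\sigma)(n+m\zeta_1)},
\label{check}
\end{equation}
which is Eq.~(\ref{ode}) for $r=1$.

For $n=m=1$, Eq.~(\ref{Vn}) is the potential (\ref{CH}) with $\alpha=\sqrt6(1-\kappa)/2$ and $c_1c_2>0$. The range $\sigma<0$, with $|\sigma|$ in the powers and logarithms, gives $c_1c_2<0$. The case $(n,m)=(3,1)$ belongs to the class solved in \cite{SS}. In general, the tensor (\ref{In}) cannot be built from tensors of lower rank.

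\begin{result}
\label{R3}
Let $n\geq m>0$ be integers of equal parity such that $N=(n+m)/2$ and $m$ are coprime. Let $\kappa\notin[m,n]$ be real and irrational, and let $V_0>0$. Then Eq.~(\ref{Vn}) with $0<\sigma<1$ defines a positive analytic potential on the whole real line. Every CKT of its lifted metric is a polynomial in $p_\chi$, $D$ and the tensor (\ref{In}), and there is no hidden symmetry of rank less than $n$.
\end{result}

The proof is in Appendix \ref{appC}. The choice $m=n-2$ is allowed for every $n\geq3$. Therefore no search up to a fixed rank can find all the integrable potentials.

\subsection{Construction of the Solutions}

For any potential in Result \ref{R2}, the function $J=\int\Theta\omega$ is a further constant of motion, because $\Theta\omega$ is closed and $\omega(Y)=0$. For a solution with $I\neq0$, the equation $J={\rm const}$ gives $w$ as a function of $\phi$. Then $I={\rm const}$ gives the scale factor, and the time follows from $dt=d\ln a/h$ with $h^2=V(1+\zeta)^2/(12\zeta)$.

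As an example we take the potential (\ref{Vn}). In terms of $\xi=\zeta/\zeta_1$, Eqs.~(\ref{abel}) and (\ref{check}) combine into the linear equation
\begin{equation}
2\xi(\xi-1)\frac{d\sigma}{d\xi}+(\mu\xi+\nu)\sigma=\nu .
\end{equation}
Its general solution is
\begin{equation}
\sigma=\frac\nu2\,\xi^{\nu/2}(\xi-1)^{-(\mu+\nu)/2}\left[C+\int\xi^{-\nu/2-1}(\xi-1)^{(\mu+\nu)/2-1}d\xi\right],
\end{equation}
and the remaining trajectory $\xi=1$ is the one with $I=0$. Thus, for every rank, $\phi$ and $a$ are expressed through a single incomplete beta function.

\subsection{Absence of Hidden Symmetries in Slow-roll Inflation}

Result \ref{R2} lists the integrable potentials, but testing a given potential against it involves infinitely many ranks. For the usual inflationary models all ranks can be excluded at once.

We say that $V$ has a {\it well} $(\phi_-,\phi_+)\subset{\cal I}$ with bottom $\phi_0$ if $V_{,\phi}<0$ on $(\phi_-,\phi_0)$, $V_{,\phi}>0$ on $(\phi_0,\phi_+)$, and $V(\phi_-)\geq V(\phi_+)$. Here $V(\phi_\pm)$ are limits and may be infinite. The last inequality can always be arranged by $\phi\to-\phi$.

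\begin{result}
\label{R4}
Suppose that $V$ has a well with the following two properties.
\begin{itemize}
\item[{\rm (a)}] Oscillation: either $V(\phi_0)=0$, or $V_{,\phi\phi}(\phi_0)>\frac34V(\phi_0)>0$.
\item[{\rm (b)}] Slow roll: either $\phi_+\in{\cal I}$ and $V_{,\phi}(\phi_+)=0$, or $\phi_+=\infty$ and $V_{,\phi}/V\to0$ as $\phi\to\infty$.
\end{itemize}
Then there is no hidden symmetry of any rank, even locally. Every CKT is a polynomial in $p_\chi$ and $D$.
\end{result}

The reason is that $I$ would have to vanish on the slow-roll trajectory. This trajectory crosses $\phi_0$ infinitely many times, whereas a nonzero Laurent polynomial has finitely many zeros. The details are given in Appendix \ref{appD}.

With $k\in\mathbb N$ and positive constants $\beta$ and $\phi_c$, Result \ref{R4} applies to
\begin{equation}
V/V_0=\phi^{2k},\qquad(1-e^{-\beta\phi})^{2k},\qquad\tanh^{2k}\beta\phi,\qquad1+\cos\beta\phi,\qquad(\phi^2-\phi_c^2)^2 ,
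\end{equation}
for $V_0>0$. These include chaotic inflation \cite{Linde}, the Starobinsky model \cite{Starobinsky}, the $\alpha$-attractors \cite{KLR} and natural inflation \cite{FFO}. It also applies to every nonconstant, nonnegative polynomial potential which has a zero.

Neither hypothesis can be dropped. The potential $\sinh^2(\sqrt6\phi/4)$ satisfies (a) and belongs to the family (\ref{CH}). The potential $\cosh^4(\phi/\sqrt6)-2\sinh^4(\phi/\sqrt6)$ satisfies (b), has $V_{,\phi\phi}(0)=\frac23V(0)$, and admits a quadratic constant of motion \cite{FSS,SS}.

\section{Summary}
\label{sec4}

We have integrated the conformal Killing equations of arbitrary rank for the Eisenhart lift of a scalar field in a flat FLRW universe. The potentials with a hidden symmetry are those for which the periods (\ref{period}) are constant. The description is implicit in general, and it is elementary for the family (\ref{Vn}). This family contains the potential (\ref{CH}) at rank one and has irreducible members of every rank $n\geq3$.

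On the other hand, a potential in which slow roll is followed by oscillations has no hidden symmetry. All these statements concern constants of motion which are polynomial in the momenta. They rely on the scaling symmetry of the flat universe, so they do not apply directly when there is spatial curvature.

\appendix

\section{Reducing the Conformal Killing Equations}
\label{appA}

In this appendix we prove Result \ref{R1}. We use one standard fact: on a connected pseudo-Riemannian manifold of dimension at least three, the trace-free CKTs of a given rank form a finite-dimensional space (see, e.g., \cite{BCEG}).

{\it Dependence on $\chi$.} The operators $\p_\chi$ and $E=\p_u+\chi\p_\chi$ commute with $X$, so they act on this space. From $[\p_\chi,E]=\p_\chi$ we get ${\rm tr}\,\p_\chi^k={\rm tr}(\p_\chi^{k-1}[\p_\chi,E])=0$ for all $k\geq1$, so $\p_\chi$ is nilpotent. Every CKT is thus a polynomial in $\chi$. It can be written as $K=\sum_jI_jD^j$, where the $I_j$ are Laurent polynomials in $w$ independent of $\chi$. Since $XK=\sum_j(XI_j)D^j$, each $I_j$ is conserved. If $K$ is a hidden symmetry, some $I_j$ is not constant.

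{\it Dependence on $u$.} The parts of $I_j$ which are even and odd in $w$ are conserved separately. Consider the $\chi$-independent constants of motion of given parity and bounded rank, modulo constants. For a suitable parity this is a nonzero finite-dimensional space, and $\p_u$ has an eigenvector in it. So there is a nonconstant $I$ with $\p_uI=\kappa I+c$, where $\kappa$ and $c$ are constants. If $\kappa\neq0$, a shift of $I$ removes $c$ and gives type (P). If $\kappa=0$ and $c\neq0$, then $I$ is even and a rescaling gives type (L).

If $\kappa=c=0$, then $I=F(q,w)$ with $YF=0$. On an interval where $V'\neq0$ this equation says that
\begin{equation}
\tilde F\equiv\frac{w\,\p_qF}{U+U'}=\frac{w^2\,\p_wF}{w^2-U},\qquad dF=\tilde F\omega .
\end{equation}
The first expression shows that $\tilde F$ is a Laurent polynomial, and the second shows that its rank is not larger than that of $F$. It is nonzero because $F$ is not constant. By Eq.~(\ref{key}) we have $Y\tilde F=U\tilde F$, so $e^{-u}\tilde F$ is a constant of motion of type (P) with $\kappa=-1$.

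{\it Extreme coefficients.} We write $I=e^{\kappa u}F+cu$, with $c=0$ in type (P) and $(\kappa,c)=(0,1)$ in type (L). Then $XI=0$ reads $YF+\kappa UF+cU=0$. The coefficient of $w^k$ gives
\begin{equation}
f_{k-2}'=Uf_k'+\left[k(U+U')+\kappa U\right]f_k+cU\delta_{k0}.
\label{rec}
\end{equation}
Let $n$ and $-m$ be the highest and lowest powers of $w$ in $I$. In type (L) the power $w^0$ is always present. The equations with $k=n+2$ and $k=-m$ are the conditions (\ref{ext}), and they are incompatible if $n=m=0$. The reflection $\phi\to-\phi$ exchanges $u$ with $v$ and $n$ with $m$, and it preserves the type. So we may take $n\geq m$, and then $n+m\geq0$ gives $n\geq|m|$ and $n\geq1$. Conversely, a constant of motion of type (P) or (L) is nonconstant and independent of $\chi$, so it is a hidden symmetry. This proves Result \ref{R1}.

{\it Extension to ${\cal I}$.} Starting from $f_n={\rm const}$, Eq.~(\ref{rec}) determines each $f_k$ by one integration, without division by $U$. Hence all the $f_k$ extend analytically to ${\cal I}$, including the zeros of $V$, and Eq.~(\ref{rec}) continues to hold. The same argument applied to the reflected problem shows that the coefficients of the powers of $p_v$ are analytic on ${\cal I}$. Up to exponential factors these are $f_{-k}/U^k$ with $k>0$. Since
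\begin{equation}
w=-e^{-q/2}\left(h-\dot\phi/\sqrt6\right),\qquad U/w=-e^{-q/2}\left(h+\dot\phi/\sqrt6\right),
\label{wh}
\end{equation}
it follows that $F$ is a polynomial in $h$ and $\dot\phi$ whose coefficients are analytic on ${\cal I}$. Finally, if $U$ and $U'$ are bounded as $q\to\infty$, induction on Eq.~(\ref{rec}) shows that $f_k$ and $f_k'$ grow at most as powers of $q$.

\section{Solving the Conformal Killing Equations}
\label{appB}

In this appendix we prove Result \ref{R2}. We assume Eq.~(\ref{ext}) and define
\begin{equation}
\rho=Y\ln\Theta-U,\qquad\eta=\Theta\rho\,\frac{dw}{w^2}.
\end{equation}
Then $I$ is conserved if and only if $\rho=0$. By Eq.~(\ref{ext}), the Laurent polynomial $YF+\kappa UF+cU$ contains only the powers $w^{-m+2},w^{-m+4},\dots,w^n$. In type (L) it equals $-\rho$. In type (P) it equals $\rho F/s$, so $\rho$ is even in $w$, vanishes at $w=0$ and is bounded at infinity. Since $YF/F$ has at most simple poles at the zeros of $F$, we have
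\begin{equation}
\rho=\sum_{i=1}^r\frac{\rho_i\,w^2}{w^2-U\zeta_i}\quad\text{in type (P)},\qquad\qquad
\rho=\sum_{i=1}^{(n+m)/2}\rho_i\,w^{2i-m}\quad\text{in type (L)}.
\label{rho}
\end{equation}

{\it Derivative of the periods.} Eq.~(\ref{key}) with $f=\Theta$ gives
\begin{equation}
\frac{d\Pi_\Gamma}{dq}=-\int_\Gamma\eta+\left[\Theta\left(\frac{U+U'}w+\left(1-\frac U{w^2}\right)\frac{dw}{dq}\right)\right]_{\p\Gamma},
\end{equation}
where $dw/dq$ refers to the motion of the ends. The boundary term vanishes for a closed admissible contour. It also vanishes at every admissible end because $\Theta$ tends to zero fast enough, with one exception. This is the end $w=0$ for $\kappa=m$, where $\Theta=O(w)$. There the cutoff $w=\delta\,e^qU$ has $dw/dq=(U+U')w/U$, so the two terms proportional to $1/w$ cancel and the boundary term is $O(\delta^2)$. In all cases, therefore,
\begin{equation}
\frac{d\Pi_\Gamma}{dq}=-\int_\Gamma\eta .
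\label{dPi}
\end{equation}
If $I$ is conserved, the periods are constant. For the converse we fix $q$, take any $\rho$ of the form (\ref{rho}) such that $\int_\Gamma\eta=0$ for all admissible $\Gamma$, and show that $\rho=0$.

{\it Type {\rm (P)}.} Let $\Sigma$ be the Riemann surface of $\Theta$ over the $w$ plane with $w=0$ and the zeros of $F$ removed. Its deck transformations multiply $\Theta$ by constants $\lambda$, which form a subgroup $M\subset\mathbb C^*$. The integrals of $\eta$ over closed contours in $\Sigma$ vanish, so $\eta=d\Phi$ on $\Sigma$. A deck transformation acts as $\Phi\to\lambda\Phi+b_\lambda$. Since $M$ is abelian, $(\lambda_1-1)b_{\lambda_2}=(\lambda_2-1)b_{\lambda_1}$. If $M\neq\{1\}$, we can therefore remove all the $b_\lambda$ by adding a constant to $\Phi$.

The integrals over open contours also vanish, so $\Phi$ takes one common value at all admissible ends on all sheets, if there are any such ends. If $M\neq\{1\}$, this value is invariant under multiplication by $\lambda$ and hence is zero. If $M=\{1\}$, we make it zero by adding a constant to $\Phi$.

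The function $R=\Phi/\Theta$ is single-valued and has at most power growth at the singular points. So it is rational, and
\begin{equation}
\p_w(\Theta R)=\Theta\sum_{i=1}^r\frac{\rho_i}{w^2-U\zeta_i}.
\label{exact}
\end{equation}
We compare the leading terms of the two sides at each singular point.
\begin{itemize}
\item Suppose that $R$ has a pole of order $k\geq1$ at a zero $w_i$ of $F$. The left side starts with a multiple of $(sm_i-k)(w-w_i)^{sm_i-k-1}$, while the right side is $O((w-w_i)^{sm_i-1})$. Hence $sm_i=k$.
\item Suppose that $R$ has a pole of order $k\geq1$ at $w=0$. The left side starts with a multiple of $(-sm-k)w^{-sm-k-1}$, while the right side is $O(w^{-sm})$. Hence $-sm=k$.
\item Suppose that $R\sim w^k$ at infinity with $k\geq0$. The left side starts with a multiple of $(sn+k)w^{sn+k-1}$, while the right side is $O(w^{sn-2})$. Hence $-sn=k$, and $k\geq1$ because $sn\neq0$.
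\end{itemize}
In each case the point is an admissible end at which $\Phi=\Theta R$ does not vanish, which is a contradiction. So $R$ has no poles and vanishes at infinity. Thus $R=0$ and $\rho=0$.

{\it Type {\rm (L)}.} Now $\Theta=e^{-F}$ is single-valued. The assumption gives a single-valued primitive $\Phi$ of $\eta$ which tends to zero at every admissible end. The function $R=e^F\Phi$ is holomorphic for $w\neq0$.

For large $|w|$ we compute $\Phi$ by integrating to infinity along the path on which $F$ takes the values $F(w)+\tau e^{\pm i\pi/4}$, $\tau\geq0$. We take the upper sign if ${\rm Im}\,F(w)\geq0$ and the lower sign otherwise. On this path $|F|\geq|F(w)|/\sqrt2$, so it stays in the region of large $|w|$ and runs to an admissible end. We obtain
\begin{equation}
R(w)=-e^{\pm i\pi/4}\int_0^\infty\exp\left(-\tau e^{\pm i\pi/4}\right)\frac{\rho}{w^2\p_wF}\,d\tau ,
\end{equation}
where the fraction is evaluated along the path. By Eq.~(\ref{rho}) the fraction is $O(1/w)$, so $R\to0$ at infinity. If $m>0$, the same formula holds near $w=0$, where the fraction is $O(w)$. If $m=0$, both $\eta$ and $F$ are regular at $w=0$. In either case $R$ is entire, and Liouville's theorem gives $R=0$. Thus $\rho=0$.

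{\it Number of conditions.} We have shown that the functionals $\rho\mapsto\int_\Gamma\eta$ have no common kernel on the space (\ref{rho}). Its dimension is $r$ in type (P) and $(n+m)/2$ in type (L), so that many contours suffice at the given $q$. By continuity the same contours suffice nearby. This completes the proof of Result \ref{R2}.

The argument applies at each $q$ separately. In type (P), given the derivative of Eq.~(\ref{ext}), the equations $d\Pi_\Gamma/dq=0$ are thus equivalent to $\rho_i=0$. The latter says that $Y(w^2-U\zeta_i)=0$ at $w^2=U\zeta_i$, which is the first equation of (\ref{ode}). The logarithmic derivative of Eq.~(\ref{ext}) is $\sum_im_i\zeta_i'/\zeta_i=\frac12(m-n)g+N-\kappa$, and it then reduces to $g\Delta=-\kappa$.

\section{Irreducibility of the Tensor of Rank $n$}
\label{appC}

In this appendix we prove Result \ref{R3}. Since $\kappa-n$ and $\kappa-m$ have the same sign, $d\phi/d\sigma$ never vanishes, and $\phi$ covers the real line as $\sigma$ runs over $(0,1)$. We have $F=w^{-m}(w^2-U\zeta_1)^N$ and $\Theta=F^s$, where $\zeta_1$ takes every positive value. Let $q_*$ be the point where $\zeta_1=1$. Let ${\cal R}$ be the field of rational functions of $w$ whose coefficients are meromorphic in $q$ near $q_*$.

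(i) {\it If $R\in{\cal R}$ and $YR=0$, then $R$ is constant.} By Eq.~(\ref{check}), $g(q_*)=0$, so $Y$ vanishes at $(q,w)=(q_*,\sqrt U)$. Its linear part there has trace $U'=-U$. From $YF=-\kappa UF$ we see that one eigenvalue is $-\kappa U/N$, so the other is $-(1-\kappa/N)U$. Their ratio is irrational, and the claim follows by a classical argument. Write $R\neq0$ as a quotient of two power series at this point. The quotient of their lowest homogeneous parts is a first integral of the linear part of $Y$. In eigen-coordinates $(y_1,y_2)$, a homogeneous rational first integral must be a multiple of $y_1^{k_1}y_2^{k_2}$ with integers $k_1,k_2$, and irrationality forces $k_1=k_2=0$. So this quotient is a constant $R_0$. If $R-R_0$ were not zero, its lowest quotient would have positive degree, contrary to what we have just shown.

(ii) {\it At fixed $q$, no rational $R(w)$ satisfies $\p_w(\Theta R)=\Theta(1-U/w^2)$.} The exponents $sN$, $sm$ and $sn$ are irrational. Comparing orders, $R$ must vanish at $w^2=U\zeta_1$, have simple poles at $0$ and $\infty$, and have no other poles. So $R=b\,(w^2-U\zeta_1)/w$ with a constant $b$. The leading terms at $\infty$ and at $0$ give $b\mu=1$ and $b\nu\zeta_1=-1$. This is impossible, since $\zeta_1>0$ and $\mu\nu>0$.

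(iii) {\it If $Y\tilde\Theta=U\tilde\Theta$ and $\p_w\ln\tilde\Theta\in{\cal R}$, then $\tilde\Theta/\Theta$ is constant.} The function $\ln(\tilde\Theta/\Theta)$ is annihilated by $Y$, so $d\ln(\tilde\Theta/\Theta)=Q\omega$ with $Q\in{\cal R}$. Suppose that $Q\neq0$. By Eq.~(\ref{key}), $YQ=UQ$. Then $Y(\Theta/Q)=0$, so $d(\Theta/Q)=R\,\Theta\omega$ with $R\in{\cal R}$. Using Eq.~(\ref{key}) again we find $YR=0$, and $R$ is constant by (i). If $R=0$, then $\Theta$ is rational in $w$, which is false. If $R\neq0$, the function $1/(RQ)$ contradicts (ii). Hence $Q=0$.

Now we decompose the $\chi$-independent CKTs of bounded rank into generalized eigenspaces of $\p_u$. Let $e^{\tilde\kappa u}\tilde F$ be an eigenvector. Its coefficients extend analytically to $q_*$ by Eq.~(\ref{rec}). If $\tilde\kappa=0$, it is constant by (i). If $\tilde\kappa\neq0$, then (iii) with $\tilde\Theta=\tilde F^{-1/\tilde\kappa}$ gives $\tilde F\propto F^k$, where $k=\tilde\kappa/\kappa$. This is a Laurent polynomial only if $kN\in\mathbb N$ and $km\in\mathbb Z$. Since $N$ and $m$ are coprime, $k\in\mathbb N$. So the eigenvectors are the powers of $I$.

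A nontrivial Jordan block would give a constant of motion $e^{k\kappa u}(uF^k+\tilde F)$ with $k\geq0$. Here $\tilde F$ obeys Eq.~(\ref{rec}) with an additional analytic source, so it also extends to $q_*$. Dividing by $I^k$, we see that $u+\tilde F/F^k$ is conserved. Then (iii) with $\tilde\Theta=\exp(-\tilde F/F^k)$ would make $\ln F$ rational in $w$, which is false.

Thus the $\chi$-independent CKTs are the polynomials in $I$. By Appendix \ref{appA}, every CKT has the form $K=\sum c_{kj}I^kD^j$. Let $d$ be the largest value of $kn+j$ with $c_{kj}\neq0$. The coefficient of $w^d$ in $K$ is $\sum_{kn+j=d}c_{kj}e^{(k\kappa+j)u}$, which is nonzero because the exponents are distinct. So the rank of $K$ is at least $d$, and $d\geq n$ if $K$ involves $I$.

\section{Non-existence for Slow-roll Potentials}
\label{appD}

In this appendix we prove Result \ref{R4}. Suppose that there is a hidden symmetry. By Appendix \ref{appA} there is a constant of motion $I$ of type (P) or (L), where we do not now impose $n\geq m$. The function $F$ is a polynomial in $h$ and $\dot\phi$ with coefficients analytic on ${\cal I}$. By continuity, $I$ is also conserved when a solution crosses a zero of $V$.

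We put $x=3\ln a$ and consider solutions in the well with $h>0$. Their energy $3h^2=\dot\phi^2/2+V$ is nonincreasing, since $\dot h=-\dot\phi^2/2$. Where $V>0$, the variable $\epsilon=-\dot\phi/(\sqrt6h)$ lies in $(-1,1)$, and the equations of motion are
\begin{equation}
\frac{dq}{dx}=-2\epsilon,\qquad\frac{d\epsilon}{dx}=(1-\epsilon^2)(g-\epsilon).
\label{eps}
\end{equation}

{\it Trapped solutions oscillate.} We call a solution trapped if its energy is less than $V(\phi_+)$. It stays in a compact part of the well, and by LaSalle's invariance principle $(\phi,\dot\phi)\to(\phi_0,0)$. From $\dot h\geq-3h^2$ we get $h\geq1/(3t+{\rm const})$, so $x\to\infty$.

A nonstationary trapped solution crosses $\phi_0$ infinitely many times. If $V(\phi_0)>0$, this holds because (a) makes the equilibrium a focus: $9h^2=3V<4V_{,\phi\phi}$ there. If $V(\phi_0)=0$, suppose that $\phi>\phi_0$ at all late times. Then $g\to+\infty$ by analyticity, and Eq.~(\ref{eps}) gives $\epsilon\to1$ and $dq/dx\to-2$. This contradicts the convergence of $\phi$. The case $\phi<\phi_0$ is treated in the same way.

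{\it The constant of motion is of type {\rm (P)} with ${\rm Re}\,\kappa>0$.} Along a trapped solution $u\to\infty$, while $F$ has a finite limit. This excludes type (L). The trapped solutions fill an open set, so $I\neq0$ on one of them. Along it $F=Ie^{-\kappa u}$ converges, and since $\kappa\neq0$ this requires ${\rm Re}\,\kappa>0$.

{\it There is a trapped solution with $I=0$.} Let $q_0=\sqrt6\phi_0$ and $q_+=\sqrt6\phi_+$, and let $\bar g(q)$ be the supremum of $g$ on $[q,q_+)$. By (b), $\bar g\to0$ as $q\to q_+$. We fix $q_1\in(q_0,q_+)$ with $\bar g(q_1)\leq1/2$, and release the field from rest at a point $\hat q\in(q_1,q_+)$. By Eq.~(\ref{eps}) it rolls down to $q_1$. On the way $0<\epsilon\leq\bar g(q)$, because $\epsilon$ increases only when $\epsilon<g$. We normalize $a$ so that $x=0$ on arrival at $q_1$. The value $\hat x$ at the release point then satisfies
\begin{equation}
\hat x\leq-\int_{q_1}^{\hat q}\frac{dq}{2\bar g(q)} .
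\end{equation}

We evaluate $I$ at the release point, where $u=\hat x+\hat q/2$ and $w^2=U(\hat q)$, and let $\hat q\to q_+$. If $q_+$ is finite, then $\bar g=O(q_+-q)$, so $\hat x\to-\infty$ while $F$ stays bounded. If $q_+=\infty$, then $\hat x/\hat q\to-\infty$. In this case $U$ and $U'=(g-1)U$ are bounded and $U\geq{\rm const}\times e^{-q}$, so Appendix \ref{appA} gives $|F|\leq Ce^{C\hat q}$ for some constant $C$. In both cases $I\to0$.

The values of $\epsilon$ on arrival at $q_1$ lie in $[0,1/2]$, so they have a limit point as $\hat q\to q_+$. The solution which starts at $q_1$ with this value has $I=0$. Its energy is finite and at most $V(\phi_+)$, and it strictly decreases because $V'(q_1)\neq0$. Hence this solution becomes trapped.

{\it Contradiction.} This solution crosses $\phi_0$ with $\dot\phi<0$ infinitely many times, each time with a smaller energy. By Eq.~(\ref{wh}), the values of $w$ at these crossings are distinct and nonzero. They are all zeros of the Laurent polynomial $F(q_0,w)$, which therefore vanishes identically. Then $I=0$ on every solution that crosses $\phi_0$ with $\dot\phi<0$. These solutions fill an open set, so $F=0$ by analyticity. This contradiction proves Result \ref{R4}.

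\end{document}
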